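\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\NSP}{\mathrm{NSP}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}
\title{Global covering properties and squares of width two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson showed that Viale's covering property, which refutes $\square(\lambda)$, can hold together with $\square(\lambda,2)$ at a single regular cardinal $\lambda$. We show that this can happen at all cardinals at once. From a proper class of supercompact cardinals, we obtain a model of GCH in which $\square_{\kappa,2}$ holds for every infinite $\kappa$, $\square(\lambda,2)$ holds for every regular uncountable $\lambda$, and $\CP(\lambda,\theta)$ holds for all regular $\theta$ and $\lambda$ with $\theta^+<\lambda$. In the same model, every narrow system, over any directed order, has a cofinal branch. For a single inaccessible cardinal or successor of a regular uncountable cardinal, we reduce the hypothesis to a weakly compact cardinal, which is optimal. Finally, we prove that, under $\CP(\lambda,\theta)$, every square sequence on $\lambda$ has at least two clubs at stationarily many points of cofinality $\theta$.
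\end{abstract}
\maketitle

\section{Introduction}

Square principles form a hierarchy, graded by the number of clubs allowed at each level. One way to measure a compactness principle is to find the place in this hierarchy at which it stops refuting square. Once that place is known at one cardinal, it is natural to ask whether the compactness principle and the surviving square principle can hold together everywhere. We answer this question for Viale's covering property and for the narrow system property.

The covering property $\CP(\lambda,\theta)$ comes from Viale's derivation of the singular cardinals hypothesis from the proper forcing axiom \cite{viale}, and was studied further in \cite{vialecovering} and \cite{sharonviale}. Viale showed that $\CP(\lambda,\omega)$ refutes $\square(\lambda)$ and that $\CP(\theta^+,\theta)$ is false. The strongest form of the property at $\lambda$ is therefore $\CP^*(\lambda)$, which asks for $\CP(\lambda,\theta)$ whenever $\theta^+<\lambda$. In \cite{lhcovering}, Lambie-Hanson proved that $\CP^*(\lambda)$ is compatible with $\square(\lambda,2)$, and with $\square_{\kappa,2}$ when $\lambda=\kappa^+$. His models treat one cardinal at a time. They use a supercompact cardinal when $\lambda$ is inaccessible, a measurable cardinal when $\lambda$ is the successor of a regular cardinal, and infinitely many supercompact cardinals when $\lambda=\aleph_{\omega+1}$. Related results at a single cardinal are due to Shani \cite{shani}, on ascent paths, and to Susice \cite{susice}, on special Aronszajn trees.

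Narrow systems were introduced by Magidor and Shelah \cite{magidorshelah}. Lambie-Hanson showed in \cite{lhnarrow} that the narrow system property at $\aleph_{\omega+1}$ is compatible with $\square_{\aleph_\omega,<\aleph_\omega}$. In \cite{lhrevisited} he showed, from a proper class of supercompact cardinals, that it can hold for all directed orders simultaneously.

Our main result, Theorem \ref{globalthm}, uses the same hypothesis to produce a model of GCH in which $\square(\lambda,2)$ and $\CP^*(\lambda)$ hold for every regular uncountable $\lambda$, $\square_{\kappa,2}$ holds for every infinite $\kappa$, and the narrow system property holds for every directed order. This extends the theorem of \cite{lhcovering} to the whole range of cardinals. It also lowers the width in the result of \cite{lhnarrow} from ${<}\aleph_\omega$ to $2$. For one inaccessible cardinal, or one successor of a regular cardinal, we show that the exact consistency strength is a weakly compact cardinal (Corollary \ref{equicor}). We do not determine the exact strength at successors of singular cardinals.

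The use of two mutually generic threads comes from the separations of the square hierarchy by Jensen and by Cummings, Foreman, and Magidor (see \cite{cfm}), and was applied to covering matrices in \cite{lhcovering}. We add two ingredients. The first is an abstract form of the method that is preserved by iterations, so that one embedding can be lifted through all of the square sequences above its critical point. The second is a way of obtaining, from only two threads, the $\theta^+$ pairwise separated conditions that are needed to handle a system of width $\theta$.

Section \ref{defsect} contains the definitions. In Section \ref{pressect}, we show that certain generic measures yield the covering property and branches through narrow systems. In Section \ref{threadsect}, we introduce threadable posets and prove that they can be iterated. In Section \ref{measuresect}, we produce generic measures after threadable forcing, and in Section \ref{consect} we prove the consistency results. In Section \ref{widthsect}, we show that our square sequences use two clubs only at those cofinalities at which they must.

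We follow \cite{jech} for notation. For a set of ordinals $A$, we write $A'$ for the set of nonzero $\alpha\in A$ with $\sup(A\cap\alpha)=\alpha$, and $S^\lambda_\theta$ is the set of $\alpha<\lambda$ of cofinality $\theta$. A forcing poset is a preorder with a greatest element $\mathbf 1$, and need not be separative. It is \emph{$\nu$-closed} if all decreasing sequences of length less than $\nu$ have lower bounds, and \emph{$\nu$-distributive} if any family of fewer than $\nu$ dense open sets has dense intersection. Decreasing sequences need not be strictly decreasing.

\section{Covering matrices, systems, and squares} \label{defsect}

We begin with covering matrices, in the formulation of \cite{sharonviale} and \cite{lhcovering}.

\begin{definition}
Let $\theta<\lambda$ be infinite regular cardinals. A \emph{$\theta$-covering matrix for $\lambda$} is an array $\mc D=\langle D(i,\beta)\mid i<\theta,\ \beta<\lambda\rangle$ such that:
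\begin{enumerate}
\item each sequence $\langle D(i,\beta)\mid i<\theta\rangle$ is $\subseteq$-increasing with union $\beta$;
\item if $\beta<\gamma<\lambda$, then each $D(i,\beta)$ is contained in some $D(j,\gamma)$.
\end{enumerate}
A set is \emph{covered} by $\mc D$ if it is contained in some $D(i,\beta)$. The matrix is \emph{locally downward coherent} if, for each $X\in[\lambda]^{\leq\theta}$, there is $\gamma_X<\lambda$ such that every set $X\cap D(i,\beta)$ is contained in some $D(j,\gamma_X)$.

$\CP(\mc D)$ says that, for some unbounded $T\subseteq\lambda$, all members of $[T]^\theta$ are covered. $\mathrm S(\mc D)$ says that, for some stationary $S\subseteq\lambda$, any $\theta$ stationary subsets of $S$ are all met by a single $D(i,\beta)$. $\CP(\lambda,\theta)$ says that $\CP(\mc D)$ holds for all locally downward coherent $\theta$-covering matrices for $\lambda$, and $\CP^*(\lambda)$ says that this is so for all regular $\theta$ with $\theta^+<\lambda$.
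\end{definition}

Our models will satisfy a stronger principle, which has no coherence hypothesis.

\begin{definition}
A \emph{top column} for $\mc D$ is a sequence $\langle A_i\mid i<\theta\rangle$ of subsets of $\lambda$ such that every entry of $\mc D$ is contained in some $A_i$ and, for all $i<\theta$, every member of $[A_i]^{\leq\theta}$ is covered. $\CP^+(\lambda,\theta)$ says that every $\theta$-covering matrix for $\lambda$ has a top column, and $\CP^+(\lambda)$ says that this is so for all regular $\theta$ with $\theta^+<\lambda$.
\end{definition}

\begin{proposition} \label{topprop}
If $\mc D$ has a top column, then $\CP(\mc D)$ and $\mathrm S(\mc D)$ hold. In particular, $\CP^+(\lambda)$ implies $\CP^*(\lambda)$.
\end{proposition}

\begin{proof}
The union of a top column is $\lambda$, so some $A_i$ is stationary. This set witnesses $\CP(\mc D)$. To see that it witnesses $\mathrm S(\mc D)$, choose a point from each of $\theta$ given stationary subsets and cover the set of chosen points.
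\end{proof}

We next recall systems, in the generality of \cite{lhrevisited}. Throughout, $\Lambda$ denotes a directed partial order with no maximal element. It is \emph{$\kappa$-directed} if each subset of size less than $\kappa$ has an upper bound, and hence a strict upper bound.

\begin{definition}
A \emph{$\Lambda$-system} consists of pairwise disjoint nonempty sets $S_a$, for $a\in\Lambda$, and a nonempty set $\mc R$ of transitive relations on $S=\bigcup_a S_a$, with the following properties. Here $\ell(x)=a$ for $x\in S_a$, and $R$ ranges over $\mc R$.
\begin{enumerate}
\item If $x<_Ry$, then $\ell(x)<\ell(y)$.
\item If $x,y<_Rz$ and $\ell(x)\leq\ell(y)$, then $x\leq_Ry$.
\item If $a<c$, then $x<_Ry$ for some $x\in S_a$, $y\in S_c$, and $R\in\mc R$.
\end{enumerate}
The system has \emph{width at most $\theta$} if $\mc R$ and all $S_a$ have size at most $\theta$. Points $x$ and $y$ are \emph{$R$-compatible} if $x,y\leq_Rz$ for some $z$. A \emph{branch through $R$} is a set $b$ of pairwise $R$-compatible points, and it is \emph{cofinal} if $\ell[b]$ is cofinal in $\Lambda$.

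The \emph{narrow system property} $\NSP(\Lambda)$ says that, whenever $\theta$ is an infinite cardinal and $\Lambda$ is $\theta^{++}$-directed, every $\Lambda$-system of width at most $\theta$ has a cofinal branch.
\end{definition}

\begin{remark}
Systems of finite width always have cofinal branches \cite[Section 3]{lhrevisited}, so nothing is lost by taking $\theta$ infinite. By (1) and (2), if $x$ and $y$ are $R$-compatible and $\ell(x)\leq\ell(y)$, then $x\leq_Ry$.
\end{remark}

\begin{definition}
A sequence $\vec{\mc C}=\langle\mc C_\alpha\mid\alpha<\gamma\rangle$ is \emph{coherent} if, for each limit $\beta<\gamma$, $\mc C_\beta$ is a nonempty set of clubs in $\beta$, and $C\cap\alpha\in\mc C_\alpha$ whenever $C\in\mc C_\beta$ and $\alpha\in C'$. We let $\mc C_\beta=\emptyset$ for all other $\beta$. A \emph{thread} is a club $C\subseteq\gamma$ with $C\cap\alpha\in\mc C_\alpha$ for all $\alpha\in C'$.

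Let $\lambda$ be regular and uncountable. A coherent sequence of length $\lambda$ without a thread is a \emph{$\square(\lambda,{<}\lambda)$-sequence} if every $\mc C_\alpha$ has size less than $\lambda$, a \emph{$\square(\lambda,2)$-sequence} if every $\mc C_\alpha$ has size at most $2$, and a \emph{$\square(\lambda)$-sequence} if every $\mc C_\alpha$ has size at most $1$. A \emph{$\square_{\kappa,2}$-sequence} is a $\square(\kappa^+,2)$-sequence whose clubs have order type at most $\kappa$.

We call a $\square(\lambda,2)$-sequence \emph{lean} if, in case $\lambda=\kappa^+$, it is a $\square_{\kappa,2}$-sequence with only one club at each point of cofinality $\kappa$. Nothing extra is required when $\lambda$ is a limit cardinal.
\end{definition}

\section{Preservation lemmas} \label{pressect}

In this section and the next two, $\nu$ is a regular uncountable cardinal.

\begin{definition}
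A poset $\bb Q$ has the \emph{$\nu$-comb property} if:
\begin{enumerate}
\item $\bb Q\times\bb Q$ is $\nu$-distributive;
\item for every dense open $E\subseteq\bb Q\times\bb Q$, there is a sequence $\langle q_\xi\mid\xi<\nu\rangle$ with $(q_\xi,q_\eta)\in E$ for all $\xi<\eta<\nu$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\mc A\subseteq\mc P(\Lambda)$ belong to $V$. In an extension of $V$, a set $\mc U\subseteq\mc A$ is a \emph{$\nu$-measure on $\mc A$} if, for every $\mc B\in([\mc A]^{<\nu})^V$ and every $a\in\Lambda$, there is $c>a$ such that
\[
\mc U\cap\mc B=\{X\in\mc B\mid c\in X\}.
\]
We then say that $c$ \emph{realizes} $\mc U$ on $\mc B$. The principle $\GM(\Lambda,\nu)$ says that, for every $\mc A\subseteq\mc P(\Lambda)$ with $|\mc A|\leq|\Lambda|$, some poset with the $\nu$-comb property forces that there is a $\nu$-measure on $\mc A$.
\end{definition}

The first lemma is a variant of \cite[Lemma 3.1]{lhcovering}. It uses only clause (1) of the comb property.

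\begin{lemma} \label{coverlemma}
Suppose that $\theta<\nu<\lambda$ are regular and $\GM(\lambda,\nu)$ holds. Then $\CP^+(\lambda,\theta)$ holds.
\end{lemma}

\begin{proof}
Let $\mc D$ be a $\theta$-covering matrix for $\lambda$. Let $\mc A$ consist of the sets
\[
Y_{\alpha,j}=\{\gamma<\lambda\mid\alpha\in D(j,\gamma)\},\qquad Z_{i,\beta,j}=\{\gamma<\lambda\mid D(i,\beta)\subseteq D(j,\gamma)\},
\]
for $\alpha,\beta<\lambda$ and $i,j<\theta$. Fix $\bb Q$ with the $\nu$-comb property and a $\bb Q$-name $\dot{\mc U}$ for a $\nu$-measure on $\mc A$. Let $\dot T_j$ name $\{\alpha\mid Y_{\alpha,j}\in\dot{\mc U}\}$. The following are forced:
\begin{enumerate}
\item[(a)] every $D(i,\beta)$ is contained in some $T_j$;
\item[(b)] if $X\in([\lambda]^{\leq\theta})^V$ is contained in some $T_j$, then $X$ is covered.
\end{enumerate}
For (a), realize $\mc U$ on $\{Z_{i,\beta,j}\mid j<\theta\}$ by an ordinal above $\beta$. This ordinal lies in some $Z_{i,\beta,j}$, so $Z_{i,\beta,j}\in\mc U$. If $\alpha\in D(i,\beta)$, then $Z_{i,\beta,j}\subseteq Y_{\alpha,j}$, and realizing $\mc U$ on these two sets shows that $Y_{\alpha,j}\in\mc U$. For (b), if $\gamma$ realizes $\mc U$ on $\{Y_{\alpha,j}\mid\alpha\in X\}$, then $X\subseteq D(j,\gamma)$.

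Force with $\bb Q\times\bb Q$, and let $T^0_j$ and $T^1_j$ be the two interpretations of $\dot T_j$. We claim that each $T^0_i$ is contained in some $T^1_j$. If not, pick $\alpha_j\in T^0_i\setminus T^1_j$ for all $j<\theta$. The sequence of these points is in $V$, by distributivity. By (b) its range is covered, so by (a) its range lies in some $T^1_j$. This contradicts the choice of $\alpha_j$.

Using distributivity again, we find in $V$ a function $h:\theta\to\theta$ and a pair $(q_0,q_1)$ forcing $\dot T^0_i\subseteq\dot T^1_{h(i)}$ for all $i<\theta$. Let $A_i$ be the set of $\alpha$ such that some $q\leq q_0$ forces $\alpha\in\dot T_i$. Then
\[
q_0\Vdash\dot T_i\subseteq A_i\qquad\text{and}\qquad q_1\Vdash A_i\subseteq\dot T_{h(i)}.
\]
The first statement and (a) show that every entry of $\mc D$ lies in some $A_i$. The second and (b) show that every member of $[A_i]^{\leq\theta}$ is covered.
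\end{proof}

The next lemma follows the general pattern of the branch lemmas in \cite{sinapova} and \cite{lhnarrow}, with the comb property taking the place of closure.

\begin{lemma} \label{systemlemma}
Suppose that $\theta<\nu$ is an infinite cardinal, $\Lambda$ is $\nu^+$-directed, and $\GM(\Lambda,\nu)$ holds. Then every $\Lambda$-system of width at most $\theta$ has a cofinal branch.
\end{lemma}

\begin{proof}
Suppose that $\langle S_a\mid a\in\Lambda\rangle$ and $\mc R$ form a counterexample. List each $S_c$ as $\{x_{c,i}\mid i<\theta\}$, allowing repetitions, and let $K=\theta\times\mc R$. For $x\in S$ and $k=(i,R)\in K$, let
\[
B_{x,k}=\{c\in\Lambda\mid x<_Rx_{c,i}\}.
\]
There are at most $|\Lambda|\cdot\theta=|\Lambda|$ such sets. Fix $\bb Q$ with the $\nu$-comb property and a name $\dot{\mc U}$ for a $\nu$-measure on them, and let $\dot b_k$ name $\{x\mid B_{x,k}\in\dot{\mc U}\}$. The following are forced:
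\begin{enumerate}
\item[(a)] if $k=(i,R)$, then $b_k$ is a branch through $R$;
\item[(b)] every $S_a$ meets some $b_k$.
\end{enumerate}
For (a), if $x,y\in b_k$ and $c$ realizes $\mc U$ on $\{B_{x,k},B_{y,k}\}$, then $x,y<_Rx_{c,i}$. For (b), realize $\mc U$ on $\{B_{x,k}\mid x\in S_a,\ k\in K\}$ by some $c>a$. By clause (3) in the definition of a system, $c$ belongs to one of these sets.

For $q\in\bb Q$, let $P_k(q)$ be the set of $x$ such that some extension of $q$ forces $x\in\dot b_k$. Let $E_k$ be the set of pairs $(q,r)$ for which there is $a\in\Lambda$ such that no $z\in P_k(q)\cap P_k(r)$ has $\ell(z)>a$.

\begin{claim}
Each $E_k$ is dense and open in $\bb Q\times\bb Q$.
\end{claim}

\begin{proof}
The set is open because $P_k(q)$ shrinks as $q$ is extended. Let $k=(i,R)$, and suppose that $(q,r)\notin E_k$. Then $P_k(q)\cap P_k(r)$ meets cofinally many levels. There is no cofinal branch in $V$, so this set contains $R$-incompatible points $x$ and $y$. Take $q'\leq q$ forcing $x\in\dot b_k$, take $r'\leq r$ forcing $y\in\dot b_k$, and take $a\geq\ell(x),\ell(y)$.

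If $z\in P_k(q')\cap P_k(r')$, then (a) shows that $z$ is $R$-compatible with both $x$ and $y$. If also $\ell(z)>a$, then $x,y\leq_Rz$, which is impossible. Thus $a$ witnesses that $(q',r')\in E_k$.
\end{proof}

Since $|K|<\nu$, the set $E=\bigcap_kE_k$ is dense and open. Fix $\langle q_\xi\mid\xi<\nu\rangle$ with $(q_\xi,q_\eta)\in E$ for all $\xi<\eta$. For each $\xi<\eta<\nu$ and $k\in K$, choose a witness to $(q_\xi,q_\eta)\in E_k$. As $\Lambda$ is $\nu^+$-directed, some $c\in\Lambda$ lies strictly above all of these witnesses.

By (b), for each $\xi<\nu$ there is $(z_\xi,k_\xi)\in S_c\times K$ with $z_\xi\in P_{k_\xi}(q_\xi)$. Since $|S_c\times K|<\nu$, there are $\xi<\eta$ giving the same pair $(z,k)$. Then $z\in P_k(q_\xi)\cap P_k(q_\eta)$ and $\ell(z)=c$, contradicting the choice of $c$.
\end{proof}

\section{Threadable posets} \label{threadsect}

We now isolate what is needed from the forcing that adds a square sequence of width two.

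\begin{definition}
A \emph{$\nu$-threading} of a poset $\bb P$ is an order-preserving map $\pi:\bb U\to\bb P$, with $\pi(\mathbf 1)=\mathbf 1$, such that:
\begin{enumerate}
\item[(T1)] if $p\leq\pi(u)$, then there is $v\leq u$ with $\pi(v)=p$;
\item[(T2)] the suborder $\bb U^{(2)}=\{(u,v)\in\bb U\times\bb U\mid\pi(u)=\pi(v)\}$ is $\nu$-closed;
\item[(T3)] if $\langle u_\xi\mid\xi<\nu\rangle$ is decreasing in $\bb U$, then $\{\pi(u_\xi)\mid\xi<\nu\}$ has a lower bound in $\bb P$.
\end{enumerate}
We say that $\bb P$ is \emph{$\nu$-threadable} if it has a $\nu$-threading.
\end{definition}

\begin{remark}
We will use the following observations freely.
\begin{enumerate}
\item By (T2), $\bb U$ is $\nu$-closed. If $\bb R$ is also $\nu$-closed, then $(u,r)\mapsto\pi(u)$ is a $\nu$-threading with domain $\bb U\times\bb R$.
\item $\bb P$ is $(\nu+1)$-strategically closed, and hence $\nu^+$-distributive. Indeed, the player who moves at limit stages lifts the play to a decreasing sequence in $\bb U$. She uses (T1) at successor stages, the closure of $\bb U$ at limit stages below $\nu$, and (T3) at stage $\nu$.
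\item If $\bb P$ is $\nu^+$-closed, then the identity is a $\nu$-threading.
\item $\pi$ is a surjective projection. So, if $G$ is $\bb P$-generic over $V$ and $H$ is $\pi^{-1}[G]$-generic over $V[G]$, then $H$ is $\bb U$-generic over $V$ and $\pi[H]$ generates $G$.
\end{enumerate}
\end{remark}

\begin{lemma} \label{comblemma}
If $\pi:\bb U\to\bb P$ is a $\nu$-threading and $G$ is $\bb P$-generic over $V$, then $\bb Q=\pi^{-1}[G]$ has the $\nu$-comb property in $V[G]$.
\end{lemma}

\begin{proof}
Work in $V$. If $p$ forces $u,v\in\dot{\bb Q}$, then $p$, $\pi(u)$, and $\pi(v)$ have a common extension. By (T1), we obtain:
\begin{itemize}
\item[$(*)$] if $p\Vdash u,v\in\dot{\bb Q}$, then some $(u',v')\in\bb U^{(2)}$ below $(u,v)$ has $\pi(u')\leq p$.
\end{itemize}
Given a name $\dot E$ for a dense open subset of $\dot{\bb Q}\times\dot{\bb Q}$, let
\[
E^*=\{(u,v)\in\bb U^{(2)}\mid\pi(u)\Vdash(u,v)\in\dot E\}.
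\]
This set is open in $\bb U^{(2)}$. It is also dense. Given $(u,v)\in\bb U^{(2)}$, find $p\leq\pi(u)$ forcing a particular pair below $(u,v)$ into $\dot E$, and apply $(*)$ to $p$ and that pair.

Suppose that $\eta<\nu$, that $\dot E_i$ is such a name for each $i<\eta$, and that $p\Vdash u,v\in\dot{\bb Q}$. By $(*)$ and (T2), there is $(u',v')\in\bigcap_{i<\eta}E_i^*$ below $(u,v)$ with $\pi(u')\leq p$. Then $\pi(u')$ forces $(u',v')\in\bigcap_{i<\eta}\dot E_i$. This proves that $\bb Q\times\bb Q$ is $\nu$-distributive.

For the second clause, fix a name $\dot E$ as above and a condition $p$. We build a decreasing sequence $\langle u_\xi\mid\xi<\nu\rangle$ in $\bb U$, together with conditions $q_\xi$. Start with $\pi(u_0)=p$, and take lower bounds at limit stages. Given $u_\xi$, choose $(q_\xi,u_{\xi+1})\in E^*$ below $(u_\xi,u_\xi)$.

By (T3), there is $p^*$ below all $\pi(u_\xi)$. Since $\pi(q_\xi)=\pi(u_{\xi+1})$, the condition $p^*$ forces $q_\xi\in\dot{\bb Q}$ and $(q_\xi,u_{\xi+1})\in\dot E$ for all $\xi$. If $\xi<\eta$, then $q_\eta\leq u_\eta\leq u_{\xi+1}$, so $p^*$ forces $(q_\xi,q_\eta)\in\dot E$. As $p^*\leq p$ and $p$ was arbitrary, the proof is complete.
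\end{proof}

\begin{lemma} \label{iterationlemma}
A full support iteration of $\nu$-threadable posets is $\nu$-threadable.
\end{lemma}

\begin{proof}
Let $\langle\bb P_\alpha,\dot{\bb Q}_\alpha\mid\alpha<\delta\rangle$ be the iteration, with resulting poset $\bb P_\delta$. Let $\dot\pi_\alpha:\dot{\bb U}_\alpha\to\dot{\bb Q}_\alpha$ be a $\bb P_\alpha$-name for a $\nu$-threading. Let $\bb U$ consist of the pairs $(p,u)$ such that $p\in\bb P_\delta$, $u$ is a function on $\delta$, each $u(\alpha)$ belongs to a fixed full set of $\bb P_\alpha$-names for members of $\dot{\bb U}_\alpha$, and
\[
p\rest\alpha\Vdash\dot\pi_\alpha(u(\alpha))=p(\alpha).
\]
Set $(q,v)\leq(p,u)$ if $q\leq p$ and $q\rest\alpha\Vdash v(\alpha)\leq u(\alpha)$ for all $\alpha<\delta$. We check that $\pi(p,u)=p$ is a $\nu$-threading.

For (T1), suppose that $(p,u)\in\bb U$ and $q\leq p$. Each $q\rest\alpha$ forces $q(\alpha)\leq\dot\pi_\alpha(u(\alpha))$. Choose $v(\alpha)$ such that $q\rest\alpha$ forces $v(\alpha)\leq u(\alpha)$ and $\dot\pi_\alpha(v(\alpha))=q(\alpha)$. Then $(q,v)\leq(p,u)$.

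For (T2), suppose that $\eta<\nu$ and that $\langle(p_\xi,u_\xi)\mid\xi<\eta\rangle$ and $\langle(p_\xi,v_\xi)\mid\xi<\eta\rangle$ are decreasing. We define $q$, $u$, and $v$ by recursion on $\alpha$, keeping $q\rest\alpha\leq p_\xi\rest\alpha$ for all $\xi$. Full support takes care of limit stages. Given $q\rest\alpha$, this condition forces that $\langle(u_\xi(\alpha),v_\xi(\alpha))\mid\xi<\eta\rangle$ is decreasing in $\dot{\bb U}^{(2)}_\alpha$. Let $(u(\alpha),v(\alpha))$ name a lower bound in $\dot{\bb U}^{(2)}_\alpha$, and let $q(\alpha)$ name the common image of its coordinates. At the end, $((q,u),(q,v))$ is a lower bound in $\bb U^{(2)}$.

For (T3), let $\langle(p_\xi,u_\xi)\mid\xi<\nu\rangle$ be decreasing, and define $q$ by a similar recursion. If $q\rest\alpha$ is below all $p_\xi\rest\alpha$, then it forces that $\langle u_\xi(\alpha)\mid\xi<\nu\rangle$ is decreasing. By (T3) for $\dot\pi_\alpha$, we can let $q(\alpha)$ name a lower bound for $\{p_\xi(\alpha)\mid\xi<\nu\}$.
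\end{proof}

For regular $\lambda\geq\omega_2$, let $\bb S(\lambda)$ be the set of coherent sequences $s=\langle\mc C^s_\alpha\mid\alpha\leq\gamma^s\rangle$ such that:
\begin{itemize}
\item $\gamma^s<\lambda$, and $|\mc C^s_\alpha|\leq2$ for all $\alpha\leq\gamma^s$;
\item if $\lambda=\kappa^+$, then all clubs in $s$ have order type at most $\kappa$, and $|\mc C^s_\alpha|=1$ whenever $\cf(\alpha)=\kappa$.
\end{itemize}
The order is end-extension. Apart from the restriction at cofinality $\kappa$, these are the posets used in \cite{lhcovering}.

For regular uncountable $\rho\leq\lambda$, let $\bb U_\rho(\lambda)$ be the set of pairs $(s,t)$ such that $s\in\bb S(\lambda)$, $t$ is a closed set of ordinals with minimum $0$ and maximum $\gamma^s$, $\otp(t)<\rho$, and $t\cap\alpha\in\mc C^s_\alpha$ for all $\alpha\in t'$. It is ordered by end-extension in both coordinates.

\begin{lemma} \label{squarelemma}
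Suppose that $\nu<\lambda$ are regular and uncountable. Suppose also that either $\rho=\nu$, or else $\lambda$ is a limit cardinal and $\rho=\lambda$. Then $\bb U_\rho(\lambda)$ is $\rho$-closed, and $(s,t)\mapsto s$ is a $\nu$-threading of $\bb S(\lambda)$.
\end{lemma}

\begin{proof}
If $s_1\leq s$, then $(s_1,t\cup\{\gamma^{s_1}\})$ extends $(s,t)$. This gives (T1).

We next show that $\bb U_\rho(\lambda)^{(2)}$ is $\rho$-closed, which gives both (T2) and the closure of $\bb U_\rho(\lambda)$. Let $\eta<\rho$ be a limit ordinal, and let $\langle(s_\xi,t^e_\xi)\mid\xi<\eta\rangle$ be decreasing for $e<2$. If the ordinals $\gamma^{s_\xi}$ are eventually constant, then so are both sequences. Otherwise, let $\gamma=\sup_\xi\gamma^{s_\xi}<\lambda$ and $t^e=\bigcup_\xi t^e_\xi$. Each $t^e$ is a club in $\gamma$ of order type less than $\rho$. Let $s$ extend $\bigcup_\xi s_\xi$ by setting $\mc C^s_\gamma=\{t^0,t^1\}$. Then $s$ is coherent. If $\lambda=\kappa^+$, then $\rho=\nu\leq\kappa$, so $\otp(t^e)$ and $\cf(\gamma)$ are less than $\kappa$. Hence $s\in\bb S(\lambda)$, and the conditions $(s,t^e\cup\{\gamma\})$ form a lower bound.

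If $\rho=\lambda$, then (T3) follows from closure. Suppose that $\rho=\nu$ and that $\langle(s_\xi,t_\xi)\mid\xi<\nu\rangle$ is decreasing and not eventually constant. Then $t=\bigcup_\xi t_\xi$ is a club of order type $\nu$ in $\gamma=\sup_\xi\gamma^{s_\xi}<\lambda$. Extending $\bigcup_\xi s_\xi$ by $\mc C_\gamma=\{t\}$ gives a lower bound in $\bb S(\lambda)$.
\end{proof}

\begin{corollary} \label{squarecor}
For regular $\lambda\geq\omega_2$, forcing with $\bb S(\lambda)$ adds no sequences of ground model elements of length less than $\lambda$, and adds a lean $\square(\lambda,2)$-sequence.
\end{corollary}

\begin{proof}
The poset is $\nu^+$-distributive for every regular uncountable $\nu<\lambda$. The least length of a new sequence is regular, so the first assertion follows. By induction on $\gamma<\lambda$, the open set $\{s\mid\gamma^s\geq\gamma\}$ is dense. Successor steps are trivial, and at a limit $\gamma$ we intersect $\cf(\gamma)$ earlier sets. Thus the generic sequence has length $\lambda$.

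Suppose that $s_0$ forces $\dot C$ to be a thread. Choose decreasing conditions $s_n$ and ordinals $\alpha_n$ with $\gamma^{s_n}<\alpha_n<\gamma^{s_{n+1}}$ and $s_{n+1}\Vdash\alpha_n\in\dot C'$. Let $\gamma=\sup_n\alpha_n$, and extend $\bigcup_ns_n$ by placing at $\gamma$ a single club of order type $\omega$. The resulting condition forces $\gamma\in\dot C'$ and $\otp(\dot C\cap\gamma)>\omega$, a contradiction.
\end{proof}

\section{Generic measures} \label{measuresect}

We need the familiar absorption property of the collapse (see \cite{magidor} and \cite[Section 14]{cummings}). It is usually stated for separative posets, so we include the proof.

\begin{lemma} \label{absorblemma}
Suppose that $\nu\leq\delta=\delta^{<\nu}$ and that $\bb U$ is $\nu$-closed with $|\bb U|\leq\delta$. Then $\bb U\times\Coll(\nu,\delta)$ and $\Coll(\nu,\delta)$ have isomorphic dense subsets.
\end{lemma}

\begin{proof}
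The product is $\nu$-closed, has size $\delta$, and has an antichain of size $\delta$ below each condition. Let $\dot f$ name a map from $\nu$ onto its generic filter. For $\xi<\nu$, let $E_\xi$ be the dense open set of conditions $a$ that force $\dot f(\xi)=b$ for some $b\geq a$.

We choose conditions $a_\sigma$, for $\sigma\in{}^{<\nu}\delta$ of successor length, by recursion. Given $\sigma\in{}^\xi\delta$, let $B_\sigma$ be the set of lower bounds of $\{a_{\sigma\rest(\eta+1)}\mid\eta<\xi\}$, which is nonempty by closure. Let $\langle a_{\sigma^\frown\zeta}\mid\zeta<\delta\rangle$ list, without repetition, a maximal antichain in $B_\sigma\cap E_\xi$. By induction on $\xi$, using closure at limits, the open set $\bigcup\{B_\sigma\mid\sigma\in{}^\xi\delta\}$ is dense.

Any condition $b$ has an extension forcing $\dot f(\xi)=b$ for some $\xi$. This extension is compatible with some $a_\sigma$ with $\sigma\in{}^{\xi+1}\delta$. Since $a_\sigma\in E_\xi$, we have $a_\sigma\leq b$. So the conditions $a_\sigma$ form a dense copy of the tree of sequences of successor length.
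\end{proof}

In the next proof, a generic filter for $\bb U$ supplies a master condition for $\bb P$. Threads play this role in \cite{cfm} and \cite{lhcovering}, and generic runs of games play a similar role in \cite{yoshinobu}.

\begin{lemma} \label{mainlemma}
Suppose that $\kappa>\nu$, that $g$ is $\Coll(\nu,{<}\kappa)$-generic over $V$, that $\pi:\bb U\to\bb P$ is a $\nu$-threading in $V[g]$, and that $G$ is $\bb P$-generic over $V[g]$. Let $\Lambda$ be a $\nu^+$-directed order in $V[g][G]$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\kappa$ is supercompact in $V$;
\item[(b)] $\kappa$ is weakly compact in $V$, $|\bb U|\leq\kappa$ in $V[g]$, and $\Lambda=\kappa$.
\end{enumerate}
Then $\GM(\Lambda,\nu)$ holds in $V[g][G]$.
\end{lemma}

\begin{proof}
Fix a nonempty $\mc A\subseteq\mc P(\Lambda)$ of size at most $|\Lambda|$ in $V[g][G]$. Choose a cardinal $\delta\geq\kappa$ with $\delta^{<\nu}=\delta$ that is at least the size of $\bb U$ in $V[g]$ and the size of $\Lambda$ in $V[g][G]$. In case (b), take $\delta=\kappa$. Passing to isomorphic copies, we assume that the underlying sets of $\bb U$, $\bb P$, and $\Lambda$ are subsets of $\delta$. Let $\vec X=\langle X_\xi\mid\xi<\delta\rangle$ list $\mc A$. Fix names in $H(\delta^+)^V$ for $\bb U$, $\bb P$, $\pi$, $\Lambda$, and $\vec X$.

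In $V$, there is an elementary embedding $j:N\to M$ such that:
\begin{itemize}
\item $N$ and $M$ are transitive, are closed under sequences of length less than $\kappa$, and contain $\delta$ and the chosen names;
\item $\mathrm{crit}(j)=\kappa$, $j(\kappa)>\delta$, and $j\rest\delta\in M$.
\end{itemize}
In case (a), let $N=V$ and let $j$ witness $\delta$-supercompactness. In case (b), let $N\prec H(\kappa^+)$ have size $\kappa$, and use the embedding characterization of weak compactness, in the form giving $N\in M$ (see \cite[Section 16]{cummings}).

Write $j(\Coll(\nu,{<}\kappa))=\Coll(\nu,{<}\kappa)\times\bb R$, where $\bb R$ is the part of the collapse on the coordinates in $[\kappa,j(\kappa))$. Then $\bb R$ is $\nu$-closed in $V[g]$. By Lemma \ref{comblemma}, applied to the threading with domain $\bb U\times\bb R$, the poset
\[
\bb Q=\pi^{-1}[G]\times\bb R
\]
has the $\nu$-comb property in $V[g][G]$. Let $H\times K$ be any $\bb Q$-generic filter over $V[g][G]$. It is enough to find a $\nu$-measure on $\mc A$ in $V[g][H\times K]$.

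The filter $H\times K$ is $\bb U\times\bb R$-generic over $V[g]$, and hence over $M[g]$. Let $M_1=M[g][H\times K]$. Since $\Coll(\nu,\delta)$ is a factor of $\bb R$, Lemma \ref{absorblemma}, applied in $M[g]$, shows that $M_1=M[g][K^*]$ for some $K^*$ that is $\bb R$-generic over $M[g]$. We can therefore lift $j$ to $j:N[g]\to M_1$. Note that $H$, $G$, and $\Lambda$ belong to $M_1$, and that $|\delta|=\nu$ in $M_1$.

Every subset of $H$ of size less than $\nu$ in $M_1$ lies in $M[g]$. Such a set has a lower bound in $H$, because, by closure, densely many conditions are either below all of its members or incompatible with one of them. Working in $M_1$, we can thus find a decreasing sequence $\langle u_\xi\mid\xi<\nu\rangle$ that generates $H$. Since $j\rest\delta\in M$, the decreasing sequence $\langle j(u_\xi)\mid\xi<\nu\rangle$ also belongs to $M_1$.

The map $\pi$ is a $\nu$-threading in $N[g]$, since this model contains all conditions of $\bb U$ and $\bb P$. So $j(\pi)$ is a $\nu$-threading in $M_1$. By (T3), some $m\in j(\bb P)$ is below every $j(\pi(u_\xi))$. As $\pi[H]$ generates $G$, the condition $m$ is a lower bound for $j[G]$. Let $G^*$ be $j(\bb P)$-generic over $V[g][H\times K]$ with $m\in G^*$, and lift $j$ to
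\[
j:N[g][G]\to M_1[G^*].
\]

In $M_1[G^*]$, the set $j[\Lambda]$ has size at most $\nu$. By elementarity, it has a strict upper bound $c^*\in j(\Lambda)$. Let
\[
I=\{\xi<\delta\mid c^*\in j(X_\xi)\}.
\]
This set is definable from $c^*$, $j(\vec X)$, and $j\rest\delta$, so it is in $M_1[G^*]$. In $M_1$, the poset $j(\bb P)$ adds no $\nu$-sequences and $|\delta|=\nu$, so in fact $I\in M_1$. Hence $\mc U=\{X_\xi\mid\xi\in I\}$ belongs to $V[g][H\times K]$. Note that $X_\xi\in\mc U$ if and only if $\xi\in I$.

To see that $\mc U$ is a $\nu$-measure, fix $a\in\Lambda$ and $J\in[\delta]^{<\nu}$. The model $V[g][H\times K]$ is an extension of $V$ by $\nu$-closed forcing, so $J$ and $J\cap I$ are in $V$, and hence in $N$. Both are mapped by $j$ to their pointwise images. Thus $c^*$ witnesses, in $M_1[G^*]$, that there is $c>j(a)$ with
\[
\{\xi\in j(J)\mid c\in j(\vec X)(\xi)\}=j(J\cap I).
\]
By elementarity, there is $c>a$ with $\{\xi\in J\mid c\in X_\xi\}=J\cap I$. This $c$ realizes $\mc U$ on $\{X_\xi\mid\xi\in J\}$.
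\end{proof}

\section{Consistency results} \label{consect}

We start with a single cardinal, where the hypothesis can be made optimal.

\begin{theorem} \label{localthm}
Suppose that $\lambda$ is weakly compact.
\begin{enumerate}
\item There is a forcing extension in which $\lambda$ is inaccessible and $\square(\lambda,2)$, $\CP^+(\lambda)$, and $\NSP(\lambda)$ hold.
\item If $\kappa<\lambda$ is regular and uncountable, then there is a forcing extension, preserving all cardinals up to and including $\kappa$, in which $\lambda=\kappa^+$, there is a lean $\square_{\kappa,2}$-sequence, and $\CP^+(\lambda)$ and $\NSP(\lambda)$ hold.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Silver's preparatory forcing (see \cite[Section 3]{kunen} or \cite[Section 16]{cummings}), we may assume that $\lambda$ remains weakly compact after adding a Cohen subset of $\lambda$, or, equivalently, after forcing with $\Coll(\lambda,\lambda)$. Let $G$ be $\bb S(\lambda)$-generic. By Corollary \ref{squarecor}, $\lambda$ is inaccessible and $\square(\lambda,2)$ holds in $V[G]$.

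Let $\bb U=\bb U_\lambda(\lambda)\times\Coll(\lambda,\lambda)$. By Lemma \ref{squarelemma}, the natural map $\pi:\bb U\to\bb S(\lambda)$ is a $\nu$-threading for every regular uncountable $\nu<\lambda$. By Lemma \ref{absorblemma}, $\bb U$ is equivalent to $\Coll(\lambda,\lambda)$. So, in $V[G]$, the poset $\pi^{-1}[G]$ has the $\nu$-comb property for all such $\nu$ and forces that $\lambda$ is weakly compact.

Let $\mc A\in V[G]$ be a family of at most $\lambda$ subsets of $\lambda$. After forcing with $\pi^{-1}[G]$, there is an elementary $j:N\to M$ with critical point $\lambda$, where $N\supseteq\mc A$ is transitive and closed under sequences of length less than $\lambda$. By elementarity, $\{X\in\mc A\mid\lambda\in j(X)\}$ is a $\nu$-measure on $\mc A$. Thus $\GM(\lambda,\nu)$ holds in $V[G]$ for all regular uncountable $\nu<\lambda$. Now apply Lemmas \ref{coverlemma} and \ref{systemlemma}.

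(2) Force with $\Coll(\kappa,{<}\lambda)$ and then with $\bb S(\lambda)$. Corollary \ref{squarecor} gives the square sequence and shows that $\lambda=\kappa^+$. After the collapse we have $\lambda^{<\lambda}=\lambda$, so $\bb U_\kappa(\lambda)$ has size $\lambda$. By Lemmas \ref{squarelemma} and \ref{mainlemma}(b), $\GM(\lambda,\kappa)$ holds in the final model. Since $\theta^+<\lambda$ means that $\theta<\kappa$, Lemmas \ref{coverlemma} and \ref{systemlemma} finish the proof.
\end{proof}

\begin{corollary} \label{equicor}
The following statements are equiconsistent over ZFC.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item $\square_{\omega_1,2}$ and $\CP^*(\omega_2)$ hold.
\item $\square(\lambda,2)$ and $\CP^*(\lambda)$ hold for some inaccessible $\lambda$.
\item $\CP(\lambda,\omega)$ holds for some regular $\lambda\geq\omega_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
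Theorem \ref{localthm} and Proposition \ref{topprop} produce models of (2) and (3) from a model of (1). Each of (2) and (3) implies (4). If (4) holds, then $\square(\lambda)$ fails, by \cite{vialecovering} or by Theorem \ref{widththm} below. The failure of $\square(\lambda)$ implies that $\lambda$ is weakly compact in $L$, by work of Jensen and Todor\v{c}evi\'{c} \cite{todorcevic}.
\end{proof}

We now come to the main result. We state it over an arbitrary ground model, in order to record what each supercompact cardinal contributes.

\begin{theorem} \label{globalthm}
There is a class forcing extension $V[G]$ satisfying ZFC, GCH, and the following.
\begin{enumerate}
\item Every regular uncountable $\lambda$ carries a lean $\square(\lambda,2)$-sequence. In particular, $\square_{\kappa,2}$ holds for every infinite cardinal $\kappa$.
\item Suppose that $\theta$ is an infinite cardinal and that some ordinal greater than $\theta^+$ is supercompact in $V$. Then every system of width at most $\theta$ over a $\theta^{++}$-directed order has a cofinal branch. If $\theta$ is regular, then $\CP^+(\lambda,\theta)$ holds for every regular $\lambda>\theta^+$.
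\item Every inaccessible limit of supercompact cardinals of $V$ remains inaccessible.
\end{enumerate}
Consequently, if $V$ has a proper class of supercompact cardinals, then $V[G]$ satisfies $\CP^+(\lambda)$, and hence $\CP^*(\lambda)$, for every regular uncountable $\lambda$, and $\NSP(\Lambda)$ for every directed order $\Lambda$.
\end{theorem}

\begin{proof}
We define an increasing sequence $\langle\lambda_\alpha\mid\alpha\in\mathrm{On}\rangle$ of regular cardinals of $V$ and a full support iteration $\langle\bb P_\alpha\mid\alpha\in\mathrm{On}\rangle$, maintaining:
\begin{itemize}
\item[$(\dagger)_\alpha$] $\bb P_\alpha$ forces that the regular uncountable cardinals that are at most $\lambda_\alpha$ are exactly the $\lambda_\beta$ with $\beta\leq\alpha$.
\end{itemize}
Let $\lambda_0=\omega_1$. For limit $\delta$, let $\lambda_\delta$ be the least regular cardinal of $V$ that is at least $\sup_{\alpha<\delta}\lambda_\alpha$. Given $\bb P_\alpha$ and $\lambda_\alpha$, let $\dot{\bb S}_\alpha$ name $\bb S(\lambda_\alpha)$, or the trivial poset if $\alpha=0$. Let $\chi_\alpha=|\bb P_\alpha*\dot{\bb S}_\alpha|+\lambda_\alpha$. Let $\lambda_{\alpha+1}$ be the least supercompact cardinal above $\chi_\alpha$ if there is one, and $(2^{\chi_\alpha})^+$ otherwise. Set
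\[
\bb P_{\alpha+1}=\bb P_\alpha*\dot{\bb S}_\alpha*\Coll(\lambda_\alpha,{<}\lambda_{\alpha+1}),
\]
where the collapse is computed after forcing with $\bb P_\alpha*\dot{\bb S}_\alpha$. We use names of minimal rank, so that $\chi_\alpha$ is smaller than every inaccessible cardinal above $\lambda_\alpha$.

For $\alpha<\delta$, the poset $\bb P_\delta$ factors as $\bb P_{\alpha+1}*\dot{\bb P}_{\alpha+1,\delta}$. The second factor is a full support iteration of posets that are either of the form $\bb S(\lambda_\beta)$ or $\lambda_\beta$-closed, with $\lambda_\beta>\lambda_\alpha$. By Lemmas \ref{iterationlemma} and \ref{squarelemma},
\begin{itemize}
\item[$(\ddagger)$] $\bb P_{\alpha+1}$ forces that $\dot{\bb P}_{\alpha+1,\delta}$ is $\lambda_\alpha$-threadable, and so adds no $\lambda_\alpha$-sequences.
\end{itemize}

Let us check that $(\dagger)$ is maintained. At a successor step, neither $\bb S_\alpha$ nor the collapse adds sequences of length less than $\lambda_\alpha$. After forcing with $\bb P_\alpha*\dot{\bb S}_\alpha$, the cardinal $\lambda_{\alpha+1}$ is regular and $|\eta|^{<\lambda_\alpha}<\lambda_{\alpha+1}$ for all $\eta<\lambda_{\alpha+1}$. So the collapse has the $\lambda_{\alpha+1}$-c.c.\ and makes $\lambda_{\alpha+1}$ the successor of $\lambda_\alpha$.

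Now let $\delta$ be a limit ordinal, and let $\mu=\sup_{\alpha<\delta}\lambda_\alpha$. By $(\ddagger)$, the regular cardinals below $\mu$ are as required. For each $\alpha<\delta$, we have $|\bb P_{\alpha+1}|<\lambda_\delta$, so $(\ddagger)$ shows that $\bb P_\delta$ forces $\cf(\lambda_\delta)>\lambda_\alpha$. The cofinality of $\lambda_\delta$ in the extension is therefore a regular cardinal of $V$ that is at least $\mu$, and so it equals $\lambda_\delta$. There are no regular cardinals in $[\mu,\lambda_\delta)$, so $(\dagger)_\delta$ holds.

Let $\bb P$ be the direct limit of the $\bb P_\alpha$, let $G$ be $\bb P$-generic, and let $G_\alpha$ be the induced filter on $\bb P_\alpha$. Our threadings are uniformly definable, and every set of conditions lies in some $\bb P_\delta$. So the proof of $(\ddagger)$ also shows that the whole tail of $\bb P$ after stage $\alpha+1$ is $(\lambda_\alpha+1)$-strategically closed. As usual for an iteration with increasingly closed tails, $V[G]$ satisfies ZFC and is the union of the models $V[G_\alpha]$ (see \cite[Chapter 2]{friedman}). All sequences of ordinals of length less than $\lambda_\alpha$ in $V[G]$ lie in $V[G_\alpha]$, and those of length $\lambda_\alpha$ lie in $V[G_{\alpha+1}]$. In particular, the $\lambda_\alpha$ are exactly the regular uncountable cardinals of $V[G]$.

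If $\theta$ is an infinite cardinal of $V[G]$, then $\theta^+=\lambda_\alpha$ for some $\alpha$. The collapse at stage $\alpha$ adds a Cohen subset of $\theta^+$ and so forces $2^\theta=\theta^+$. No subsets of $\theta$ are added later. Thus GCH holds.

For (1), the case $\lambda=\omega_1$ is witnessed by any choice of clubs of order type $\omega$. For $\alpha>0$, Corollary \ref{squarecor} shows that $\bb S_\alpha$ adds a lean $\square(\lambda_\alpha,2)$-sequence. The collapse that follows is $\lambda_\alpha$-closed and so adds no thread, since a decreasing $\lambda_\alpha$-sequence of conditions deciding longer and longer initial segments of a thread would produce one before the collapse. Later stages add no subsets of $\lambda_\alpha$, and cardinals and cofinalities up to $\lambda_\alpha$ do not change. This proves (1).

For (2), let $\nu=\theta^+=\lambda_\alpha$ and $\kappa=\lambda_{\alpha+1}$. By hypothesis, $\kappa$ is supercompact in $V$. By the L\'evy--Solovay theorem, it is still supercompact in the extension $V_0$ of $V$ by $\bb P_\alpha*\dot{\bb S}_\alpha$. Suppose that we are given, in $V[G]$, either a system of width at most $\theta$ over a $\nu^+$-directed order $\Lambda$, or a $\theta$-covering matrix for a regular $\lambda>\nu$. In the second case, let $\Lambda=\lambda$. Choose $\delta>\alpha$ such that the given object lies in $V[G_\delta]$. The order $\Lambda$ is $\nu^+$-directed there as well.

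By $(\ddagger)$, $V[G_\delta]$ is an extension of $V_0$ by $\Coll(\nu,{<}\kappa)$ followed by a $\nu$-threadable poset. Lemma \ref{mainlemma}(a) shows that $\GM(\Lambda,\nu)$ holds in $V[G_\delta]$. By Lemma \ref{systemlemma} or Lemma \ref{coverlemma}, this model contains a cofinal branch or a top column, respectively. A cofinal branch remains one in $V[G]$. So does a top column, because no further $\theta$-sequences of ordinals are added.

For (3), let $\iota$ be an inaccessible limit of supercompact cardinals in $V$. By induction, $\lambda_\alpha<\iota$ for all $\alpha<\iota$, so $\lambda_\iota=\iota$. Thus $\iota$ is a regular limit cardinal in $V[G]$, and it is inaccessible by GCH.
\end{proof}

\begin{remark}
One supercompact cardinal gives (2) for $\theta=\omega$. Then $\square(\lambda)$ fails for every regular $\lambda\geq\omega_2$, although $\square_{\kappa,2}$ holds for every $\kappa$. Infinitely many supercompact cardinals, which are used in \cite{lhcovering} for $\aleph_{\omega+1}$ alone, give (2) for all $\theta<\aleph_\omega$. In that case $\CP^+(\lambda)$ and $\NSP(\lambda)$ hold for all regular uncountable $\lambda\leq\aleph_{\omega+1}$.
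\end{remark}

The failure of $\square_\mu$ at a singular strong limit cardinal $\mu$ implies that the axiom of determinacy holds in $L(\bb R)$ \cite{steel}. So the global result does require strong hypotheses, but a large gap remains between the known bounds. In particular, we do not know the answer to the following.

\begin{question}
Is the conjunction of $\square_{\aleph_\omega,2}$ and $\CP^*(\aleph_{\omega+1})$ consistent relative to one supercompact cardinal?
\end{question}

\section{The width of square sequences} \label{widthsect}

A lean sequence on $\lambda$ has a single club at each point of cofinality $\theta$ if $\theta^+=\lambda$. We now show that, under $\CP^*(\lambda)$, this cannot be arranged at any other cofinality. The theorem extends Viale's result that $\CP(\lambda,\omega)$ refutes $\square(\lambda)$. Its proof uses Todor\v{c}evi\'{c}'s walks on ordinals \cite{todorcevic}. The closest earlier results are in \cite{lhlucke} and \cite[Theorem A]{lhrinot}, where unbounded subadditive colorings are obtained from stronger coherence assumptions.

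\begin{theorem} \label{widththm}
Suppose that $\theta<\lambda$ are infinite regular cardinals, $\CP(\lambda,\theta)$ holds, and $\vec{\mc C}$ is a $\square(\lambda,{<}\lambda)$-sequence. Then $\{\delta\in S^\lambda_\theta\mid|\mc C_\delta|\geq2\}$ is stationary.
\end{theorem}

\begin{proof}
Suppose instead that $E\subseteq\lambda$ is a club and that $|\mc C_\delta|=1$ for all $\delta$ in $S=E\cap S^\lambda_\theta$. Choose $C_\beta\in\mc C_\beta$ for limit $\beta$, and let $C_0=\emptyset$ and $C_{\beta+1}=\{\beta\}$. For $\epsilon<\lambda$, let $L_\epsilon$ be the set of $t$ such that $C_\delta\cap\epsilon=t$ for stationarily many $\delta\in S$.

\begin{claim}
There is $\epsilon<\lambda$ with $|L_\epsilon|\geq\theta$.
\end{claim}

\begin{proof}
For $\delta>\epsilon$, the set $C_\delta\cap\epsilon$ is either finite or the union of a finite set and a member of $\bigcup_{\alpha\leq\epsilon}\mc C_\alpha$. There are fewer than $\lambda$ such sets. It follows that the $L_\epsilon$ are the levels of a tree of height $\lambda$ in which every node has extensions on all higher levels.

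Suppose that all levels have size less than $\theta$. By a theorem of Kurepa \cite[Proposition 7.9]{kanamori}, a tree of regular height $\lambda>\theta$ with this property has a cofinal branch. So there is $C\subseteq\lambda$ with $C\cap\epsilon\in L_\epsilon$ for all $\epsilon$. If $C$ were unbounded, it would be a thread. Hence $C$ is bounded.

For each $\epsilon>\sup(C)$, apply Fodor's lemma to the map $\delta\mapsto\min(C_\delta\setminus\epsilon)$ on the stationary set of $\delta\in S$ above $\epsilon$ with $C_\delta\cap\epsilon=C$. This gives $\eta\geq\epsilon$ with $C\cup\{\eta\}\in L_{\eta+1}$. Different values of $\eta$ give incomparable nodes. Extending $\theta$ of these nodes to a common level yields a contradiction.
\end{proof}

Fix such an $\epsilon$ and distinct $t_i\in L_\epsilon$ for $i<\theta$. We may assume that $\min(E)>\epsilon$. Let $h(\beta)=i$ if $C_\beta\cap\epsilon=t_i$, and let $h(\beta)=0$ if there is no such $i$. Define $r(\xi,\beta)<\theta$, for $\xi\leq\beta<\lambda$, by recursion on $\beta$. Let $r(\xi,\xi)=0$ and, for $\xi<\beta$, let
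\[
r(\xi,\beta)=\max\{h(\beta),\ r(\xi,\min(C_\beta\setminus\xi))\}.
\]

\begin{claim} \label{walkclaim}
If $\delta\in S$ and $\delta\leq\beta<\lambda$, then there is $k<\theta$ such that $r(\xi,\beta)=\max\{k,r(\xi,\delta)\}$ for all sufficiently large $\xi<\delta$.
\end{claim}

\begin{proof}
We use induction on $\beta$. The case $\beta=\delta$ is trivial, so let $\beta>\delta$. If $\delta\in C'_\beta$, then $C_\beta\cap\delta=C_\delta$, because $|\mc C_\delta|=1$. Then $h(\beta)=h(\delta)$, and $r(\xi,\beta)=r(\xi,\delta)$ for all $\xi<\delta$. Otherwise, let $\gamma=\min(C_\beta\setminus\delta)$. For all large $\xi<\delta$, we have $\min(C_\beta\setminus\xi)=\gamma$, and so $r(\xi,\beta)=\max\{h(\beta),r(\xi,\gamma)\}$. Now apply the induction hypothesis to $\gamma$.
\end{proof}

\begin{claim} \label{boundedclaim}
Suppose that $\beta,\gamma<\lambda$ and $X\subseteq E\cap\beta\cap\gamma$. If $r(\cdot,\beta)$ is bounded below $\theta$ on $X$, then so is $r(\cdot,\gamma)$.
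\end{claim}

\begin{proof}
If not, choose $\xi_i\in X$, for $i<\theta$, such that the values $r(\xi_i,\gamma)$ are strictly increasing. Since $\theta$ is regular, we may pass to a subsequence and assume that the $\xi_i$ are increasing too. Then $\delta=\sup_i\xi_i$ is in $S$, and $\delta\leq\beta,\gamma$. By Claim \ref{walkclaim} for $\gamma$, the values $r(\xi_i,\delta)$ converge to $\theta$. By the same claim for $\beta$, so do the values $r(\xi_i,\beta)$. This is a contradiction.
\end{proof}

Let $e:\lambda\to E$ be the increasing enumeration, and let
\[
D(i,\beta)=\{\alpha<\beta\mid r(e(\alpha),e(\beta))\leq i\}.
\]
By Claim \ref{boundedclaim}, for all $\beta,\gamma<\lambda$ and $i<\theta$, the set $D(i,\beta)\cap\gamma$ is contained in some $D(j,\gamma)$. So $\mc D$ is a $\theta$-covering matrix for $\lambda$. It is locally downward coherent, since any $\gamma_X$ with $X\subseteq\gamma_X$ will serve. Let $T$ witness $\CP(\mc D)$.

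For each $\beta<\lambda$, the set $T\cap\beta$ is contained in some $D(i,\beta)$. Otherwise, some $X\in[T\cap\beta]^\theta$ would be contained in no $D(i,\beta)$. But $X$ is covered, and we have just seen that a covered subset of $\beta$ lies in some $D(i,\beta)$. Now fix $i<\theta$ such that $T\cap\beta\subseteq D(i,\beta)$ for unboundedly many $\beta$.

As $t_{i+1}\in L_\epsilon$, there is $\delta\in S$ with $h(\delta)=i+1$ and $\sup(e[T]\cap\delta)=\delta$. Take $\beta>\delta$ with $T\cap\beta\subseteq D(i,\beta)$. By Claim \ref{walkclaim}, all sufficiently large $\xi\in e[T]\cap\delta$ satisfy
\[
i\geq r(\xi,e(\beta))\geq r(\xi,\delta)\geq h(\delta)=i+1,
\]
which is the desired contradiction.
\end{proof}

\end{document}
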